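# Thomason model structures on strict higher categories: one subdivision suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Ara and Maltsiniotis that strict $n$-categories, $1\le n\le\omega$, carry a Thomason model structure Quillen equivalent to simplicial sets. The conjectured construction uses two barycentric subdivisions. We show that for $n\ge2$ one subdivision suffices, and that this is optimal. We prove the same result for Steiner's augmented directed complexes. We also prove the conjecture of Ara and Maltsiniotis on the homotopy type of the $\omega$-category generated by an ordered simplicial complex.

## 1. Introduction

All higher categories and functors are strict. Let $N\colon n\mathrm{Cat}\to\mathrm{sSet}$ be the Street nerve and $c_n$ its left adjoint. Steiner's category $\mathrm{ADC}$ of augmented directed complexes also has a nerve $N$, whose left adjoint $C$ is the normalized chain functor.

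In these categories, a map $f$ is a *Thomason equivalence* if $Nf$ is a weak homotopy equivalence. For $k\ge0$, the *$k$-th Thomason structure* is the model structure, if it exists, with these weak equivalences and whose fibrations are the maps $f$ such that $\mathrm{Ex}^kNf$ is a Kan fibration.

### Previous results

Thomason [T] constructed the structure for $n=1$, $k=2$. Cisinski [C] corrected the proof of its properness.

Ara and Maltsiniotis [AM1] constructed it for $n=2$, $k=2$, correcting work of Worytkiewicz, Hess, Parent and Tonks. They conjectured that it exists for all $n\le\omega$ and reduced the case $k=2$ to two conditions.

* **(d′)** If a sieve of posets $E'\subset E$ has a right adjoint retraction, every pushout of $c_nE'\to c_nE$ is a Thomason equivalence.
* **(e)** For every poset $E$, the unit $E\to Nc_nE$ is a weak equivalence.

They proved (e) in [AM2] and left (d′) open for $n\ge3$. Gagna [G] proved that $N$ induces an equivalence of homotopy categories, both for $n\mathrm{Cat}$ and for $\mathrm{ADC}$.

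In [AM2] they also conjectured that $K\to Nc_\omega K$ is a weak equivalence for every *ordered simplicial complex* $K$, that is, every simplicial subset of the nerve of a poset. They proved this when $K$ is itself the nerve of a poset. Closely related comparisons for complicial nerves appear in [GOR], [M] and [L].

I recall, but cannot confirm, a 2026 announcement by OpenAI of the case $k=2$ for $n$-categories. I do not have its text and do not rely on it. If it is correct, priority for that case belongs there. The case $k=1$ proved below is stronger and formally implies it.

### New results

**Theorem 1.** *Let $1\le n\le\omega$ and $k\ge0$. The $k$-th Thomason structure on $n\mathrm{Cat}$ exists if and only if $k\ge1$ and $(n,k)\ne(1,1)$. It is then cofibrantly generated and proper, and $c_n\mathrm{Sd}^k\dashv\mathrm{Ex}^kN$ is a Quillen equivalence.*

The case $k=1$ is new already for $n=2$.

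**Theorem 2.** *The $k$-th Thomason structure on $\mathrm{ADC}$ exists if and only if $k\ge1$. It is then cofibrantly generated and right proper, and $C\,\mathrm{Sd}^k\dashv\mathrm{Ex}^kN$ is a Quillen equivalence.*

**Theorem 3.** *For every ordered simplicial complex $K$, the unit $K\to Nc_\omega K$ is a weak equivalence.*

Theorem 1 rests on a statement about pushouts. Call a monomorphism $K\to L$ of simplicial sets *$n$-exact* if, for every $n$-category $X$ and every map $K\to NX$, the canonical map
$$NX\sqcup_KL\longrightarrow N(X\sqcup_{c_nK}c_nL)$$
is a weak equivalence.

**Theorem 4.** *Let $2\le n\le\omega$. The subdivision of any monomorphism is $n$-exact. So is the inclusion of any sieve in a poset.*

This contains both (d′) and (e).

### Method

We adapt the key idea of Ara's proof of Quillen's Theorem B for $\omega$-categories [A]. Ara reduces a statement about homotopy pullbacks to a local statement over one simplex. There he uses an explicit positive chain homotopy contracting an oriental. It gives a strong oplax deformation retract, which he transports through comma constructions and pullbacks.

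We apply this scheme to pushouts. Lemma 6 is a relative form of his contraction. The new ingredient is the reduction to the local case. The usual proofs of Thomason's theorem cover a pushout using sieves and cosieves of objects. We use sieves of $1$-cells, which are available once $n\ge2$, and this saves a subdivision. For Theorems 2 and 3 we identify the slices of a mapping cone with comma objects and use the retraction of [A, §2].

## 2. Preliminaries

### Simplicial sets

Posets are identified with their nerves. A *sieve* is a downward closed subset. We write $*$ for the join and $K^\triangleright=K*\{\infty\}$. The simplicial set $\mathrm{Sd}\,\Delta^m$ is the poset of nonempty subsets of $[m]$, so
$$\mathrm{Sd}\,\Delta^m=(\mathrm{Sd}\,\partial\Delta^m)^\triangleright.\tag{1}$$

We use the following standard facts.

* $\mathrm{Sd}$ preserves monomorphisms and weak equivalences.
* $\mathrm{Ex}$ preserves filtered colimits, and it preserves and reflects weak equivalences.
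* The unit $K\to\mathrm{Ex}\,\mathrm{Sd}\,K$ is a weak equivalence.
* Weak equivalences are stable under filtered colimits and satisfy the gluing lemma for pushouts along monomorphisms.
* A levelwise weak equivalence of bisimplicial sets is a weak equivalence on diagonals.

### Augmented directed complexes

An augmented directed complex is a chain complex $X$ in degrees $\ge0$, with an augmentation $e\colon X_0\to\mathbb Z$ and a submonoid of *positive* chains in each degree. We extend $e$ by zero to higher degrees, and put $d=0$ on $X_0$. Morphisms are positive chain maps preserving $e$.

The category $\mathrm{ADC}$ is complete and cocomplete. Colimits are those of augmented complexes, with positive chains generated by the images of positive chains [AM2, §2]. In $CK$ the positive chains are the sums of simplices. In a tensor product they are the sums of tensors of positive chains.

Steiner [S] defines a functor $\nu\colon\mathrm{ADC}\to\omega\mathrm{Cat}$. Street's orientals [St] are $\mathcal O_p=\nu C\Delta^p$, and $(NX)_p=\mathrm{Hom}(\mathcal O_p,X)$. For a complex $X$ we have $(NX)_p=\mathrm{Hom}(C\Delta^p,X)$ and $NX\cong N\nu X$. All these nerves preserve filtered colimits.

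Let $\tau_n$ be the left adjoint of $n\mathrm{Cat}\subset\omega\mathrm{Cat}$, so that $c_n=\tau_nc_\omega$. Let $D_p$ be the free $p$-cell. Put $I=C\Delta^1$, with basis $v_0,v_1,t$ and $dt=v_1-v_0$. Thus $\nu I=D_1$.

We use three known facts about these objects.

**(F1)** ([S]; [AM2, §§8–9].) For an ordered simplicial complex $K$, the canonical map $c_\omega K\to\nu CK$ is an isomorphism. The map $c_\omega\partial\Delta^p\to\mathcal O_p$ is a pushout of $\partial D_p\to D_p$. For $p\ge1$, the $1$-dimensional target of the attached cell is the path $0\to1\to\dots\to p$.

**(F2)** ([AM4, Appendix A].) The Gray tensor product on $\omega\mathrm{Cat}$ is biclosed, with unit $D_0$. The functor $\nu$ is lax monoidal, and $\mathcal O_p\otimes D_1\to\nu(C\Delta^p\otimes I)$ is an isomorphism. The right adjoint $\Gamma$ of $-\otimes D_1$ sends $n$-categories to $n$-categories.

**(F3)** ([A, Example 4.10].) Let $B^2\mathbb N$ be the $2$-category with one object, one $1$-cell, and $\mathbb N$ as its $2$-cells. Its nerve is a $K(\mathbb Z,2)$.

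### Lax retracts

A *homotopy* is a map $A\otimes D_1\to B$ in $\omega\mathrm{Cat}$, or a map $A\otimes I\to B$ in $\mathrm{ADC}$. In $\mathrm{ADC}$, a homotopy $H$ from $f$ to $g$ amounts to a positive map $h=H(-\otimes t)$ of degree $1$ with
$$dh-hd=(-1)^i(g-f)\quad\text{in degree }i.\tag{2}$$

A map $i\colon A\to B$ is a *lax retract* if it has a retraction $r$ and there is a homotopy between $1_B$ and $ir$, in either direction, whose restriction to $A$ is constant.

For a complex $X$, let $\widetilde NX$ be the simplicial set of all positive chain maps $C\Delta^p\to X$. It is the disjoint union over $w\in\mathbb Z$ of the simplicial sets $N^wX$ of maps that multiply the augmentation by $w$. Thus $NX=N^1X$.

For a monotone map $\varphi\colon[p]\to[1]$, define $\delta_\varphi\colon C\Delta^p\to C\Delta^p\otimes I$ by
$$\delta_\varphi(i_0,\dots,i_r)=\sum_j(i_0,\dots,i_j)\otimes(\varphi i_j,\dots,\varphi i_r).$$
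This is the graph of $\varphi$ followed by the Alexander–Whitney map. It is therefore a morphism of $\mathrm{ADC}$, natural in $([p],\varphi)$. If $\varphi$ is constant with value $\epsilon$, it equals $-\otimes v_\epsilon$.

**Lemma 5.** *Lax retracts are Thomason equivalences, and in $\mathrm{ADC}$ they also induce weak equivalences on $\widetilde N$. They are preserved by $\tau_n$, by pushouts in $n\mathrm{Cat}$, and by pushouts in $\mathrm{ADC}$.*

*Proof.* As in [AM5, Appendix A], a homotopy $H$ gives the simplicial homotopy $(x,\varphi)\mapsto H\circ(x\otimes1)\circ\nu\delta_\varphi$. For complexes, the same formula without $\nu$ works on all of $\widetilde N$. This proves the first sentence.

View a homotopy of $\omega$-categories as a map $H\colon B\to\Gamma B$. By (F2), the composite $B\to\Gamma B\to\Gamma\tau_nB$ factors through $\tau_nB$. This makes $\tau_ni$ a lax retract.

Now let $B'=A'\sqcup_AB$ be a pushout in $n\mathrm{Cat}$. The retraction $r$ induces a retraction $B'\to A'$. The constant homotopy $A'\to\Gamma B'$ and the composite $B\to\Gamma B\to\Gamma B'$ agree on $A$. Since $\Gamma B'$ is an $n$-category, they define a homotopy $B'\to\Gamma B'$. Its ends are the required ones, as one checks on $A'$ and on $B$.

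In $\mathrm{ADC}$, extend $h$ by zero on $A'$. ∎

**Lemma 6.** *Let $Q$ be a poset. The inclusions of $Q*\{a\}$ and of $Q*\{b\}$ into $Q*\{a<b\}$ are sent to lax retracts by $C$ and by every $c_n$.*

*Proof.* Apart from those of $Q$, the nondegenerate simplices are $\sigma a$, $\sigma b$ and $\sigma ab$, where $\sigma$ is a chain of $m\ge0$ elements of $Q$. Let $\partial$ be the reduced boundary, which sends a vertex to the empty chain. Then
$$d(\sigma ab)=(\partial\sigma)ab+(-1)^m(\sigma b-\sigma a).$$
Modulo $CQ$ we have $d(\sigma a)=(\partial\sigma)a$ and $d(\sigma b)=(\partial\sigma)b$.

Let $\rho_a$ be induced by the retraction $b\mapsto a$, and $\rho_b$ by the retraction $a\mapsto b$. Both kill $\sigma ab$. Put
$$h_a(\sigma b)=\sigma ab,\qquad h_b(\sigma a)=\sigma ab,$$
and let $h_a$ and $h_b$ vanish on all other simplices. Then:

* $dh_a-h_ad$ sends $\sigma b$ to $(-1)^m(\sigma b-\sigma a)$, sends $\sigma ab$ to $(-1)^{m+1}\sigma ab$, and kills the other simplices.
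* $dh_b-h_bd$ sends $\sigma a$ to $(-1)^m(\sigma b-\sigma a)$, sends $\sigma ab$ to $(-1)^m\sigma ab$, and kills the other simplices.

By (2), $h_a$ is a homotopy from $\rho_a$ to $1$, and it is constant on $Q*\{a\}$. Likewise $h_b$ is a homotopy from $1$ to $\rho_b$, constant on $Q*\{b\}$. This proves the claim for $C$. For $c_n$, apply $\nu$, using (F1) and (F2), and then apply $\tau_n$. ∎

## 3. Attaching a cone to an $n$-category

Throughout this section $2\le n\le\omega$.

For a poset $P$, let $\Sigma P$ be the $2$-category with objects $0$ and $1$, with $\mathrm{Hom}(0,1)=P$, and with no other non-identity cells. Thus $\Sigma[1]=D_2$, and $\Sigma\{0\}=D_1$ is its source $1$-cell. For an $n$-category $A$ over $D_2$, let $A^-\subset A$ be the preimage of this $D_1$.

**Lemma 7.** *The functor $A\mapsto A^-$, from $n\mathrm{Cat}/D_2$ to $n\mathrm{Cat}$, preserves colimits.*

*Proof.* It suffices to construct a right adjoint to this functor, viewed as taking values in $n\mathrm{Cat}/D_1$.

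For an $(n-1)$-category $H$, form $H^+$ by adding one object $\top$. Let $\mathrm{Hom}(x,\top)$ be terminal for all $x$, and let $\mathrm{Hom}(\top,x)$ be empty for $x\ne\top$. Since $n\ge2$, this is an $(n-1)$-category. It lies over $[1]$, with fibres $H$ and $\{\top\}$, and it has the following property.

> (∗) For $G$ over $[1]$, with fibre $G_0$ over $0$, every functor $G_0\to H$ extends uniquely to a functor $G\to H^+$ over $[1]$.

Indeed, the remaining objects must go to $\top$, and the remaining nonempty homs map to terminal ones.

Let $B$ be an $n$-category over $D_1$. Define $B'$ to have the same objects. Put $B'(x,y)=B(x,y)^+$ if $x$ lies over $0$ and $y$ over $1$, and $B'(x,y)=B(x,y)$ otherwise.

A composable string of nonempty homs contains at most one hom of the first kind. So by (∗) the composition of $B$ extends uniquely to $B'$ compatibly with the maps to $[1]$. Associativity and the unit laws follow from uniqueness. The maps $B(x,y)^+\to[1]$ make $B'$ an $n$-category over $D_2$.

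Now let $A$ lie over $D_2$. Then $A^-$ is obtained from $A$ by replacing each hom $A(x,y)$, for $x$ over $0$ and $y$ over $1$, with its fibre over $0\in[1]$. By (∗), a functor $A^-\to B$ over $D_1$ extends uniquely on each hom. By uniqueness again, the extensions respect composition. Hence functors $A^-\to B$ over $D_1$ correspond naturally to functors $A\to B'$ over $D_2$. ∎

We next describe $N\Sigma P$ (compare [OR]). A simplex in the nerve of a $2$-category consists of objects $x_i$, $1$-cells $x_{ij}$, and $2$-cells $x_{il}\Rightarrow x_{jl}x_{ij}$ satisfying a cocycle condition. In $\Sigma P$ that condition is automatic.

So a $p$-simplex of $N\Sigma P$ is either constant, or is given by an index $0\le j<p$ and *labels*
$$\ell(i,i')\in P\qquad(i\le j<i'),$$
weakly increasing in $i$ and weakly decreasing in $i'$. In particular, it has a greatest label, namely $\ell(j,j+1)$. Therefore, for sieves $S,T\subset P$,
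$$N\Sigma(S\cup T)=N\Sigma S\cup N\Sigma T,\qquad N\Sigma(S\cap T)=N\Sigma S\cap N\Sigma T.\tag{3}$$

Fix a finite poset $P$, an $n$-category $X$ and a map $P\to NX$. For a sieve $S\subset P$, put
$$M_S=NX\sqcup_SS^\triangleright,\qquad Y_S=X\sqcup_{c_nS}c_n(S^\triangleright).$$
There is a simplicial map $P^\triangleright\to N\Sigma P$ that sends $P$ to $0$, sends $\infty$ to $1$, and gives the simplex $(q_0,\dots,q_j,\infty,\dots,\infty)$ the labels $\ell(i,i')=q_i$. Together with the constant functor at $0$ on $X$, it defines a functor
$$\pi\colon Y_P\to\Sigma P.$$

**Lemma 8.** *For each sieve $S\subset P$, the map $Y_S\to Y_P$ is an isomorphism onto $\pi^{-1}(\Sigma S)$.*

*Proof.* Let $\chi\colon P\to[1]$ be the monotone map with $\chi^{-1}(0)=S$. Regard $Y_P$ as lying over $D_2$ by $\Sigma\chi\circ\pi$. Then $\pi^{-1}(\Sigma S)=Y_P^-$ and $Y_S^-=Y_S$.

The simplicial set $P^\triangleright$ is obtained from $P\cup S^\triangleright$ by attaching, in order of dimension, the simplices
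$$(q_1<\dots<q_m<\infty),\qquad m\ge1,\quad q_m\notin S.$$
By (F1), $Y_P$ is obtained from $Y_S$ by corresponding pushouts of the maps $\tau_n\partial D_m\to\tau_nD_m$.

The $1$-target of the attached cell is the path $q_1\to\dots\to q_m\to\infty$. Its image under $\pi$ is $q_m$, so it does not lie over $D_1$. Hence no cell with this $1$-target lies over $D_1$.

It follows that $(\tau_n\partial D_m)^-$ and $(\tau_nD_m)^-$ have the same cells. Apart from identities, these are the two objects, together with the $1$-source if $m\ge2$ and it lies over $D_1$. By Lemma 7, each of the pushouts induces an isomorphism on $(-)^-$. Thus $Y_S=Y_S^-\cong Y_P^-$. ∎

**Proposition 9.** *For every finite poset $P$, the inclusion $P\to P^\triangleright$ is $n$-exact.*

*Proof.* Since $N$ preserves pullbacks, Lemma 8 identifies $NY_S$ with the preimage of $N\Sigma S$ in $NY_P$. By (3), the assignment $S\mapsto NY_S$ preserves binary unions and intersections. So does $S\mapsto M_S\subset M_P$, because a chain lies in a sieve exactly when its greatest element does.

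We show by induction on $|S|$ that $M_S\to NY_S$ is a weak equivalence.

*If $S$ is empty,* both sides are $NX\sqcup\Delta^0$.

*If $S$ has a greatest element $a$,* write $S=Q*\{a\}$. Then $S\to S^\triangleright$ is a monomorphism between contractible simplicial sets, so $NX\to M_S$ is a weak equivalence. By Lemmas 6 and 5, $X\to Y_S$ is a lax retract, so $NX\to NY_S$ is a weak equivalence too. Conclude by two-out-of-three.

*Otherwise,* choose a maximal element $a$ of $S$. Then $S$ is the union of the strictly smaller sieves $S_1=S\setminus\{a\}$ and $S_2=S_{\le a}$. With $S_0=S_1\cap S_2$, we have pushouts along monomorphisms
$$M_S=M_{S_1}\sqcup_{M_{S_0}}M_{S_2},\qquad NY_S=NY_{S_1}\sqcup_{NY_{S_0}}NY_{S_2}.$$
Conclude by induction and the gluing lemma. ∎

**Proof of Theorem 4.** The class of $n$-exact maps has three closure properties.

* It is closed under pushouts, directly from the definition.
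* It is closed under composition, by the gluing lemma.
* It is closed under directed unions with fixed source, because $N$ preserves filtered colimits.

Every monomorphism is a transfinite composite of pushouts of the maps $\partial\Delta^m\to\Delta^m$. Its subdivision is therefore $n$-exact, by (1) and Proposition 9.

Let $E'$ be a sieve in a finite poset $E$. Add the elements $x$ of $E\setminus E'$ one at a time, following a linear extension. Each step is a pushout of $E_{<x}\to(E_{<x})^\triangleright$, so $E'\to E$ is $n$-exact.

An arbitrary $E$ is the directed union of its simplicial subsets $E'\cup F$, with $F$ a finite subposet. The map $E'\to E'\cup F$ is a pushout of the sieve inclusion $E'\cap F\to F$. This proves the general case. ∎

## 4. Proof of Theorem 1

**Lemma 10.** *Let $\mathcal C$ be complete and cocomplete. Let $U\colon\mathcal C\to\mathrm{sSet}$ preserve filtered colimits and have a left adjoint $F$. Suppose that:*

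*(a) $U$ sends every pushout of $F\mathrm{Sd}\,\Lambda^r_j\to F\mathrm{Sd}\,\Delta^r$ to a weak equivalence;*

*(b) $\mathrm{Sd}\,K\to UF\mathrm{Sd}\,K$ is a weak equivalence for every $K$.*

*Then for every $k\ge1$, the functor $\mathrm{Ex}^kU$ creates the weak equivalences and fibrations of a cofibrantly generated, right proper model structure, and it is a right Quillen equivalence.*

*Proof.* Consider the maps of $\mathcal C$ all of whose pushouts are sent by $U$ to weak equivalences. They are closed under pushouts, transfinite composites and retracts. By (a), they include the image under $F\mathrm{Sd}$ of every trivial cofibration. In particular, they include the image under $F\mathrm{Sd}^k$ of every horn inclusion.

The functor $F\mathrm{Sd}^k$ sends finite simplicial sets to finitely presentable objects. So Kan's transfer theorem [H, Theorem 11.3.2] gives the model structure. It is right proper because $\mathrm{Ex}^kU$ preserves pullbacks and $\mathrm{sSet}$ is right proper.

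The unit factors as
$$K\to\mathrm{Ex}^k\mathrm{Sd}^kK\to\mathrm{Ex}^kUF\mathrm{Sd}^kK,$$
and is a weak equivalence by (b). Since the right adjoint preserves and reflects weak equivalences, the adjunction is a Quillen equivalence. ∎

**Existence for $n\ge2$, $k\ge1$.** Take $F=c_n$ and $U=N$. Theorem 4 gives (a), since a subdivided horn inclusion is a trivial cofibration. Applied to $\emptyset\to\mathrm{Sd}\,K$ with $X=\emptyset$, it gives (b).

For left properness, let $K\to L$ be $\mathrm{Sd}^k\partial\Delta^m\to\mathrm{Sd}^k\Delta^m$. Take a map $c_nK\to X$ and a Thomason equivalence $X\to X'$. By Theorem 4 and the gluing lemma,
$$X\sqcup_{c_nK}c_nL\to X'\sqcup_{c_nK}c_nL$$
is a Thomason equivalence. This property of the generating cofibrations passes to pushouts, transfinite composites and retracts [AM1, §1]. Hence the structure is left proper.

**Existence for $n=1$, $k\ge2$.** Thomason's theorem gives (a) and (b) for $F=c_1\mathrm{Sd}$ and $U=\mathrm{Ex}\,N$. Lemma 10 then gives the structure for all $k\ge2$. Its cofibrations are cofibrations of Thomason's structure, so it is left proper.

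**Non-existence.** Suppose the $k$-th structure exists. Let $Z$ be a fibrant replacement of the poset $\mathrm{Sd}\,\partial\Delta^3$. Then $\mathrm{Ex}^kNZ$ is a Kan complex of the homotopy type of $S^2$. So there is a weak equivalence
$$T=\Delta^2/\partial\Delta^2\longrightarrow\mathrm{Ex}^kNZ.$$
By adjunction it factors through $\mathrm{Ex}^kNc_n\mathrm{Sd}^kT$. Thus $S^2$ is a homotopy retract of $Nc_n\mathrm{Sd}^kT$, which must therefore have $\pi_3\ne0$. This fails in each excluded case.

* If $k=0$ and $n=1$, then $c_1T$ is a point.
* If $k=0$ and $n\ge2$, then by (F1) $c_nT$ is freely generated by one object and one $2$-cell from its identity to itself. So it is $B^2\mathbb N$, whose nerve is a $K(\mathbb Z,2)$ by (F3).
* If $k=n=1$, then $c_1\mathrm{Sd}\,T$ is the pushout of categories $[0]\sqcup_PP^\triangleright$ with $P=\mathrm{Sd}\,\partial\Delta^2$. Since $P$ is connected, this is the contractible category $[1]$. ∎

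## 5. Mapping cones of augmented directed complexes

Let $f\colon A\to X$ be a morphism of $\mathrm{ADC}$. Its *cone* is
$$Y=X\oplus\mathbb Zu\oplus(A\star u).$$
Here $u$ has degree $0$ and $e(u)=1$. The summand $A\star u$ is a copy of $A$ shifted up by one, with
$$d(a\star u)=(da)\star u+e(a)u-(-1)^if(a)\qquad(a\in A_i).\tag{4}$$
Positivity is defined componentwise. If $A=CK$, then $Y=X\sqcup_{CK}C(K^\triangleright)$.

For a $q$-simplex $y$ of $\widetilde NY$, define the *slice* $X/y$ as follows. Its $p$-simplices are the positive chain maps $C(\Delta^p*\Delta^q)\to Y$ that send $C\Delta^p$ into $X$ and restrict to $y$ on $C\Delta^q$.

Part (a) of the next lemma is a version of the homotopy used for Theorem A in [AM3]. Part (b) is a version of the comma retraction of [A, §2].

**Lemma 11.** *(a) If $y_0$ is the first vertex of $y$, the restriction $X/y\to X/y_0$ is a homotopy equivalence.*

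*(b) If $y=x+wu$ is a vertex, with $x\in X_0$, then $N^wA$ is a deformation retract of $X/y$.*

*Proof.* (a) Let $v$ be the first vertex of $\Delta^q$. Define an endomorphism $R$ of $C(\Delta^p*\Delta^q)$ to be the identity on $C\Delta^p$ and on $C\Delta^q$, and
$$R(\sigma\tau)=e(\tau)\,\sigma v+e(\sigma)\,v\tau$$
for nonempty faces $\sigma$ of $\Delta^p$ and $\tau$ of $\Delta^q$. Here $v\tau=0$ if $\tau$ begins with $v$.

If $\sigma$ has degree $i$, both $dR(\sigma\tau)$ and $Rd(\sigma\tau)$ equal
$$e(\tau)\big((d\sigma)v-(-1)^i\sigma\big)+e(\sigma)\big(\tau-v(d\tau)\big).$$
So $R$ is a morphism of $\mathrm{ADC}$. It is natural in $[p]$, and it is a retraction onto $C(\Delta^p*\{v\}\cup\Delta^q)$.

Given a simplex of $X/y_0$, glue it to $y$ and precompose with $R$. This defines a section of the restriction map. The other composite is $z\mapsto zR$.

For $\varphi\colon[p]\to[1]$, write $\Delta^p=\Delta'*\Delta''$ according to the two fibres of $\varphi$. Let $R_\varphi$ be the join of the identity of $C\Delta'$ with the map $R$ of $C(\Delta''*\Delta^q)$. Explicitly, $R_\varphi(\sigma'\xi)=\sigma'R(\xi)$, where either factor may be empty and $R$ fixes the empty face.

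The map $R_\varphi$ is a positive chain map, natural in $([p],\varphi)$, and it fixes $C\Delta^p$ and $C\Delta^q$. It is the identity for $\varphi=0$ and equals $R$ for $\varphi=1$. So $(z,\varphi)\mapsto zR_\varphi$ is a homotopy from the identity to $z\mapsto zR$.

(b) Write a $p$-simplex $z\colon C((\Delta^p)^\triangleright)\to Y$ of $X/y$ as
$$z(\sigma)=a(\sigma),\qquad z(\sigma\infty)=h(\sigma)+b(\sigma)\star u,$$
with $a$ and $h$ taking values in $X$. By (4), $z$ is a chain map exactly when $a$ and $b$ are chain maps, $eb=we$, and
$$(dh-hd)(\sigma)=(-1)^i\big(fb(\sigma)+e(\sigma)x-a(\sigma)\big)\quad\text{in degree }i.$$

By (2), a $p$-simplex is therefore a pair $(b,H)$, where $b\in(N^wA)_p$ and $H\colon C\Delta^p\otimes I\to X$ is a positive chain map with
$$H(\sigma\otimes v_1)=fb(\sigma)+e(\sigma)x.$$
The projection $(b,H)\mapsto b$ has a section, given by taking $H$ constant, that is, $h=0$.

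Define $\mu\colon I\otimes I\to I$ by $\mu(v_0\otimes s)=\mu(s\otimes v_0)=s$ and $\mu(v_1\otimes v_1)=v_1$. Let it vanish on $v_1\otimes t$, $t\otimes v_1$ and $t\otimes t$. This is a positive chain map. Put
$$H_\varphi=H\circ(1\otimes\mu)\circ(\delta_\varphi\otimes1).$$
Then $H_\varphi$ agrees with $H$ at the end $v_1$. It equals $H$ for $\varphi=0$, and it is constant for $\varphi=1$. So $((b,H),\varphi)\mapsto(b,H_\varphi)$ is the required deformation. ∎

**Proposition 12.** *If $N^wA$ is weakly contractible for all $w\ge0$, then $\widetilde NX\to\widetilde NY$ is a weak equivalence.*

*Proof.* This is Quillen's argument for Theorem A. Put $V=\widetilde NY$. For a simplicial subset $U\subset V$, let $B(U)_{p,q}$ be the set of maps $\Delta^p*\Delta^q\to V$ that send $\Delta^p$ into $U$. There are projections
$$U\leftarrow\operatorname{diag}B(U)\to V,$$
natural in $U$.

For fixed $p$, the augmented simplicial set $B(U)_{p,\bullet}\to U_p$ has an extra degeneracy, which repeats the last vertex of $\Delta^p$. So the left projection is always a weak equivalence. By symmetry, so is the right projection when $U=V$.

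For $U=\widetilde NX$, the fibre of $B(U)_{\bullet,q}\to V_q$ over $y$ is $X/y$. It is weakly contractible by Lemma 11. So the right projection is again a weak equivalence.

By two-out-of-three, $\operatorname{diag}B(\widetilde NX)\to\operatorname{diag}B(V)$ is a weak equivalence. Hence so is $\widetilde NX\to V$. ∎

Call a complex *salient* if every nonzero positive $0$-chain has augmentation $>0$, and there is no nonzero positive cycle of degree $\ge1$.

The counit $CNA\to A$ induces a morphism $C((NA)^\triangleright)\to Y$. It gives a map
$$\theta\colon M=NX\sqcup_{NA}(NA)^\triangleright\longrightarrow NY.$$

**Proposition 13.** *If $A$ and $X$ are salient, then $Y$ is salient and $\theta$ is a weak equivalence.*

*Proof.* Suppose that a positive chain $h+a\star u$ of degree $\ge1$ has boundary in $X$. By (4), $da=0$ and $e(a)=0$, so $a=0$. It follows that $Y$ has no nonzero positive cycles of degree $\ge1$. The condition in degree $0$ is immediate, so $Y$ is salient.

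A vertex $x+wu$ of $NY$ satisfies $e(x)+w=1$. So either $w=0$, or the vertex is $u$. Along an edge $h+a\star u$, the coefficient $w$ increases by $e(a)\ge0$. Thus $w$ defines a map $NY\to\Delta^1$.

Its fibre over $0$ is $NX$, by the first paragraph and induction on degree. Its fibre over $1$ is a point. Indeed, if all vertices of a simplex are $u$, then inductively each face of degree $\ge1$ goes to a positive cycle, hence to $0$. So $\theta$ is a map over $\Delta^1$ that is an isomorphism on both fibres.

For any simplicial set $V$ over $\Delta^1$, with fibres $V^0$ and $V^1$, let $L(V)_{p,q}$ be the set of maps $\Delta^p*\Delta^q\to V$ sending $\Delta^p$ into $V^0$ and $\Delta^q$ into $V^1$. Then $|V|$ is naturally the double mapping cylinder of
$$|V^0|\leftarrow|\operatorname{diag}L(V)|\to|V^1|.$$
To see this, note that both constructions preserve colimits in $V$. For a simplex $V=\Delta^a*\Delta^b$ over $\Delta^1$, with $a,b\ge-1$, it is the usual natural description of a topological join.

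It therefore suffices to show that $L(M)_{\bullet,q}\to L(NY)_{\bullet,q}$ is a weak equivalence for each $q$. Its source is $NA$. Its target is $X/y$, where $y$ is the constant $q$-simplex at $u$. Its composite with $X/y\to X/u$ is the section in Lemma 11(b). So it is a weak equivalence by Lemma 11. ∎

## 6. Proofs of Theorems 3 and 2

Call a simplicial set $K$ *tame* if $CK$ is salient and $K\to NCK$ is a weak equivalence. The empty simplicial set is tame, and directed unions of tame simplicial sets are tame.

Let $g\colon L\to K$ be a map between tame simplicial sets. Then $K\sqcup_LL^\triangleright$ is tame. Indeed, its chain complex is the cone $Y$ of $Cg$, and its unit factors as
$$K\sqcup_LL^\triangleright\to NCK\sqcup_{NCL}(NCL)^\triangleright\xrightarrow{\ \theta\ }NY.$$
The claim follows from the gluing lemma and Proposition 13.

**Proof of Theorem 3.** Let $K$ be a nonempty finite ordered simplicial complex, and choose a maximal vertex. Then $K=K'\sqcup_LL^\triangleright$, where $K'$ is obtained by deleting that vertex and $L$ is its link. Both have fewer vertices, so $K$ is tame by induction.

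By directed unions, every ordered simplicial complex is tame. By (F1), the unit $K\to NCK$ is identified with $K\to Nc_\omega K$. ∎

**Proof of Theorem 2.** We check the hypotheses of Lemma 10 for $F=C$ and $U=N$.

*Hypothesis (b).* By (1), attaching an $m$-simplex to $K$ attaches to $\mathrm{Sd}\,K$ a cone on the tame simplicial set $\mathrm{Sd}\,\partial\Delta^m$. So $\mathrm{Sd}\,K$ is tame for finite $K$, and then for all $K$.

*Hypothesis (a).* We prove by induction on $r\ge1$ the stronger statement that every pushout of $C\,\mathrm{Sd}\,\Lambda^r_j\to C\,\mathrm{Sd}\,\Delta^r$ induces a weak equivalence on $\widetilde N$. Put $P=\mathrm{Sd}\,\Lambda^r_j$, $a=[r]\setminus\{j\}$ and $b=[r]$.

The horn $\Lambda^r_j$ is built from its vertex $j$ by filling horns of dimension $<r$. Namely, one adds the pairs of faces $S$ and $S\cup\{j\}$, for $\emptyset\ne S\subsetneq a$, in order of increasing $|S|$. By induction, $C\Delta^0\to CP$ is therefore a weak equivalence on $\widetilde N$.

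For $w\ge0$, the simplicial set $N^wC\Delta^0$ is a point. So $N^wCP$ is weakly contractible. By Proposition 12, every pushout of $CP\to C(P*\{b\})$ is a weak equivalence on $\widetilde N$.

The remaining inclusion $P*\{b\}\subset\mathrm{Sd}\,\Delta^r$ adds the single element $a$. It is a pushout of $Q*\{b\}\to Q*\{a<b\}$, where $Q$ is the poset of nonempty proper subsets of $a$. By Lemmas 6 and 5, every pushout of its image under $C$ is a weak equivalence on $\widetilde N$. This completes the induction.

Lemma 10 now gives the theorem for $k\ge1$.

For $k=0$, repeat the non-existence argument of Section 4, starting from $C\partial\Delta^3$, whose nerve is a $2$-sphere by tameness. It would make $S^2$ a homotopy retract of $NCT$, where $T=\Delta^2/\partial\Delta^2$. But $\nu CT=B^2\mathbb N$, so this contradicts (F3). ∎

**Remark.** The structures of Theorem 2 are not left proper. The terminal complex is $\mathbb Z$ in degree $0$, with every element positive. The map from $C\Delta^0$ to it is a Thomason equivalence. After taking the coproduct with the cofibrant object $C\Delta^0$, the nerve of the source has two points, while the nerve of the target is infinite and discrete.
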